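\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\ft}{\mathfrak{t}}

\begin{document}

\title[Growing infinite clusters]{Growing infinite clusters\\
{\footnotesize or {\em Why snakes prefer lattices}}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a growth procedure for Galton--Watson trees conditioned to survive. For every offspring law, the conditioned tree increases stochastically under exponential tilting, throughout the critical and supercritical range. This was known for Poisson laws, geometric laws, and $\mathrm{Bin}(d,p)$ with $d\le 3$; in particular, we settle the case $d \ge 4$ left open by Broman. On every regular tree, the percolation clusters conditioned to be infinite can therefore be coupled so as to increase with $p$, and to converge almost surely to the incipient infinite cluster as $p\downarrow p_c$. We also show that no increasing coupling exists for site percolation on $\Z^d$, for any $d\ge 3$.
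\end{abstract}
\maketitle

\section{\large {\bf Introduction}}

Percolation comes with a coupling for free. Give each edge a uniform label, call it open when the label is below $p$, and the cluster of the origin grows with $p$. Conditioning the cluster to be infinite destroys this coupling, and there is a reason to doubt that anything replaces it: as $p$ rises, the finite pieces dangling from an infinite cluster get {\em smaller}. Does the conditioned cluster grow nonetheless?

The question is already delicate for trees. Lyons, Peled and Schramm \cite{LPS} proved that Poisson Galton--Watson trees conditioned to survive are stochastically increasing in the mean. Broman proved the analogue for geometric offspring \cite{BroGeom}, and for percolation on the $d$-ary tree when $d=2,3$ \cite{BroBin}. He left $d\ge4$ open, and to my knowledge it has remained so. These arguments rest on increasing couplings of {\em finite} trees conditioned on their size, of the kind discovered by Luczak and Winkler \cite{LW}. Such couplings exist for log-concave offspring laws \cite{Fleurat}, but not for all laws \cite{JansonGrow}. We prove monotonicity for every exponential family of offspring laws, and hence for all $d$.

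We take the theme of growth procedures from the paper of Addario-Berry \cite{AB} on random $3$-connected maps. There, a family of conditioned objects is coupled by a local growth rule on trees, the rule is analyzed along the spine of Kesten's tree, and a limit in distribution becomes an almost sure limit. His trees grow up to Kesten's tree; ours start from it and keep going. Our growth step is different, since that of \cite{LW} is unavailable in our generality. We mark vertices of the finite bushes at random, and replace each bush that receives a mark by an infinite tree. The idea that new infinite branches should absorb finite bushes comes from \cite{LPS}, and the marks are a ghost field as in \cite{AizBar}. What makes the combination work is that a marked bush always fits inside Kesten's tree.

Section~\ref{sec:dec} recalls the decomposition of a conditioned tree at its root and proves this fact about bushes. In Section~\ref{sec:grow} we describe the growth step and deduce the main result, Theorem~\ref{thm:gw}, and its consequence for percolation, Theorem~\ref{thm:perc}. Section~\ref{sec:lat} shows that the answer changes on Euclidean lattices (Theorem~\ref{thm:lat}), where a cluster can save on closed boundary by coiling up. Some lattice cases remain open, and we list them in Section~\ref{sec:conc}.

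\section{\large {\bf Definitions}}\label{sec:def}

All trees are rooted and locally finite. We generate random trees as plane trees, but compare them as rooted graphs: an {\em embedding} of $S$ in $T$ is an injection of vertices that sends root to root and edges to edges. Let $T^{\le h}$ be the part of $T$ within distance $h$ of the root. For random trees, write $S\preceq T$ if their laws can be coupled so that $S$ almost surely embeds in $T$, and write $S\preceq_h T$ if $S^{\le h}\preceq T^{\le h}$. Both relations are transitive and are preserved by taking mixtures, and $S\preceq_0 T$ always holds. We use three elementary principles.

\smallskip
\noindent{\em Compactness.} If $S\preceq_h T$ for every $h$, then $S\preceq T$. Indeed, extend each depth-$h$ coupling to the whole trees. The marginals are fixed, so these couplings have a subsequential weak limit. The event that $S^{\le h}$ embeds in $T^{\le h}$ is open and closed, so in the limit it holds almost surely for every $h$. K\"onig's lemma then gives an embedding of $S$ in $T$.

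\smallskip
\noindent{\em Matching.} Suppose the children of the roots of $S$ and $T$ carry random {\em types}. Suppose also that, given the types, the subtrees of the children in each tree are independent, with laws determined by their types; we identify a type with its law. If the two lists of types can be coupled so that each child in $S$ is matched to a distinct child in $T$ whose type is at least as large for $\preceq_h$, then $S\preceq_{h+1}T$. To see this, couple the matched pairs independently.

\smallskip
\noindent{\em Crossing.} Let $\nu,\nu'$ be probability measures on $\N$. If for some $k_0\le\infty$ we have $\nu(k)\ge\nu'(k)$ for $k<k_0$ and $\nu(k)\le\nu'(k)$ for $k\ge k_0$, then $\nu$ is stochastically smaller than $\nu'$. This applies in particular when the ratio $\nu'/\nu$ is nondecreasing.

\smallskip
Fix nonnegative weights $(w_k,k\ge0)$ with $w_0>0$ and $w_k>0$ for some $k\ge2$. Set
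\[
Z(t)=\sum_{k\ge0}w_kt^k,\qquad \mu_t(k)=\frac{w_kt^k}{Z(t)},\qquad y(t)=\frac{t}{Z(t)} .
\]
We only consider $t>0$ with $Z(t)<\infty$. The mean of $\mu_t$ is strictly increasing in $t$, and we assume that it equals $1$ at some $t=t_c$. Every supercritical offspring law that charges $0$ belongs to such a family. The function $y$ increases strictly from $0$ on $(0,t_c]$, and decreases strictly afterwards. So for $t\ge t_c$ there is a unique $\tau(t)\in(0,t_c]$ with $y(\tau(t))=y(t)$, and $\tau$ is continuous and strictly decreasing.

For $u\le t_c$, let $F_u$ be a Galton--Watson tree with offspring law $\mu_u$; it is almost surely finite. Let $K_u$ be the associated {\em Kesten tree} \cite{KestenTree}. Its root has a number of children with the size-biased law
\[
\hat\mu_u(k)=kw_ku^{k-1}/Z'(u).
\]
One uniformly chosen child, the {\em spine child}, has type $K_u$, and the others have type $F_u$. For $t>t_c$, let $T_t$ be a Galton--Watson tree with offspring law $\mu_t$, conditioned to be infinite. Set $T_{t_c}=K_{t_c}$.

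\section{\large {\bf Decompositions and growth procedures for bushes}}\label{sec:dec}

\subsection{The root of a conditioned tree}
The decomposition in this subsection is classical; see \cite[Chapter 5]{LP}. For any $t$, a Galton--Watson tree with offspring law $\mu_t$ equals a given finite plane tree $\ft$ with probability
\begin{equation}\label{eq:finite}
t^{-1}\,y(t)^{|\ft|}\prod_{x\in\ft}w_{k(x)},
\end{equation}
where $|\ft|$ is the number of vertices and $k(x)$ is the number of children of $x$. Let $t>t_c$ and $\tau=\tau(t)$. Since $y(t)=y(\tau)$, formula \eqref{eq:finite} shows that the tree is finite with probability $\tau/t$, and that given this event it is distributed as $F_\tau$.

To cover regular trees, we allow the root to have its own weights $a=(a_k,k\ge0)$, with $a_k>0$ for some $k\ge1$ and with generating function $A$. We assume $A'(t_c)<\infty$ and only consider $t$ with $A(t)<\infty$. For $t>t_c$, give the root $k$ children with probability $a_kt^k/A(t)$, give all other vertices offspring law $\mu_t$, and condition the tree to be infinite. Call the result $T^a_t$.

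The root of $T^a_t$ has $k$ children, of which exactly $j\ge 1$ have infinitely many descendants, with probability
\begin{equation}\label{eq:pi}
\pi_t(k,j)=c(t)\,a_k\binom kj\tau^{k-j}(t-\tau)^{j-1},\qquad c(t)=\frac{t-\tau}{A(t)-A(\tau)} .
\end{equation}
These $j$ children, which we call {\em surviving}, have type $T_t$. The other $k-j$ have type $F_\tau$, and we call their subtrees {\em bushes}. We use the same description to define $T^a_{t_c}$, with $c(t_c)=1/A'(t_c)$ and $0^0=1$. When $a=w$ we have $T^a_t=T_t$ and, because $Z(t)=t/y(t)$ and $Z(\tau)=\tau/y(t)$,
\begin{equation}\label{eq:cy}
c(t)=y(t).
\end{equation}

\subsection{Marking a bush}\label{sec:mark}
Fix $0<v<u\le t_c$, and mark each vertex of $F_u$ independently with probability $1-y(v)/y(u)$. By \eqref{eq:finite},
\[
\bP\{F_u=\ft,\ \text{no vertex is marked}\}=\frac vu\,\bP\{F_v=\ft\}.
\]
Thus $F_u$ is unmarked with probability $v/u$, and given this event it is distributed as $F_v$. Let $F_{u,v}$ be $F_u$ conditioned to contain a mark, with the marks then forgotten. The next proposition says that bushes, marked or not, can be grown into infinite trees.

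\begin{prop}\label{prop:bush}
For $0<v<u\le t_c$ and $t\ge t_c$,
\[
\text{\rm (i)}\ \ F_v\preceq F_u\preceq K_u,\qquad
\text{\rm (ii)}\ \ F_{u,v}\preceq K_u,\qquad
\text{\rm (iii)}\ \ K_{\tau(t)}\preceq T_t .
\]
\end{prop}
\begin{proof}
By compactness it suffices to prove each relation for $\preceq_h$. We do so by induction on $h$, using matching.

(i) The ratios $\mu_u/\mu_v$ and $\hat\mu_u/\mu_u$ are nondecreasing, so the root degrees are stochastically ordered. Any matching then works, since by induction $F_v\preceq_hF_u$, and $F_u$ is $\preceq_h$ both of the types that occur in $K_u$.

(ii) Given that its root is marked, $F_{u,v}$ is distributed as $F_u$, and (i) applies. So condition on the root being unmarked. The root then has $k\ge1$ children with probability proportional to $w_ku^k(1-(v/u)^k)$, that is, to
\[
\hat\mu_u(k)\cdot\frac1k\sum_{i=0}^{k-1}(v/u)^i .
\]
The second factor is nonincreasing in $k$, so the root degree is stochastically smaller than $\hat\mu_u$. Reveal the first child whose subtree contains a mark. That child has type $F_{u,v}$, the earlier children have type $F_v$, and the later ones have type $F_u$. Match the first of these to the spine child of $K_u$, using the induction hypothesis. Match the rest to other children of $K_u$, using (i).

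(iii) We may assume $t>t_c$; write $\tau=\tau(t)$. Summing \eqref{eq:pi} over $j$, the root of $T_t$ has $k$ children with probability proportional to $w_k(t^k-\tau^k)$, that is, to
\[
\hat\mu_\tau(k)\cdot\frac1k\sum_{i=0}^{k-1}(t/\tau)^i .
\]
Now the second factor is nondecreasing, so the root degree is stochastically larger than $\hat\mu_\tau$. Match the spine child of $K_\tau$ to a surviving child of $T_t$, using the induction hypothesis. The other children of $K_\tau$ have type $F_\tau$, and can be matched to any remaining children of $T_t$, because $F_\tau\preceq K_\tau\preceq_h T_t$.
\end{proof}

\section{\large {\bf Growing conditioned trees, and then clusters}}\label{sec:grow}

To pass from parameter $s$ to a larger parameter $t$, we work outwards from the root. At each surviving vertex we mark the bushes, at an intensity chosen so that the unmarked ones have exactly the law required at $t$. Each marked bush is grown into an infinite tree. We then add children, and promote further bushes, until the counts are right. The content of the next proposition is that this last stage never has to take anything away.

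\begin{prop}\label{prop:step}
Let $h\ge0$ and $t_c\le s<t$. If $T_s\preceq_hT_t$ and $c(s)\ge c(t)$, then $T^a_s\preceq_{h+1}T^a_t$.
\end{prop}
\begin{proof}
Write $u=\tau(s)$ and $v=\tau(t)$, so that $v<u\le s<t$. Mark the bushes attached to the root of $T^a_s$ as in Section~\ref{sec:mark}. Call a child of the root {\em active} if it is surviving or its bush contains a mark. Active children have type $T_s$ or $F_{u,v}$, and inactive children have type $F_v$.

Let $\pi'(k,j)$ be the probability that the root has $k$ children, of which $j$ are active. Each bush is unmarked with probability $v/u$. Summing over the number $i$ of surviving children,
\begin{align*}
\pi'(k,j)&=\sum_{i=1}^j\pi_s(k,i)\binom{k-i}{j-i}\Big(\frac vu\Big)^{k-j}\Big(1-\frac vu\Big)^{j-i}\\
&=c(s)\,a_k\binom kjv^{k-j}\sum_{i=1}^j\binom ji(s-u)^{i-1}(u-v)^{j-i}\\
&=c(s)\,a_k\binom kjv^{k-j}\sum_{i=0}^{j-1}(s-v)^i(u-v)^{j-1-i}.
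\end{align*}
The last step holds because both sums equal $((s-v)^j-(u-v)^j)/(s-u)$ when $s>u$, and both are polynomials in $s$. Put $\alpha=(s-v)/(t-v)$ and $\beta=(u-v)/(t-v)$. Comparing with \eqref{eq:pi}, we obtain
\begin{equation}\label{eq:ratio}
\pi'(k,j)=R(j)\,\pi_t(k,j),\qquad R(j)=\frac{c(s)}{c(t)}H_j,\qquad H_j=\sum_{i=0}^{j-1}\alpha^i\beta^{j-1-i}.
\end{equation}

Let $(N',J')$ have law $\pi'$ and let $(N,J)$ have law $\pi_t$. We claim that these pairs can be coupled so that $J'\le J$ and $N'\le N$.

The numbers $H_j$ are positive and satisfy $H_j^2-H_{j-1}H_{j+1}=(\alpha\beta)^{j-1}>0$ for $j\ge 2$. So $R(j+1)/R(j)$ is decreasing in $j$. Also $R(1)=c(s)/c(t)\ge1$. Hence once $R$ falls below $1$, it stays below $1$. By \eqref{eq:ratio} and crossing, we can arrange that $J'\le J$.

Since $R$ does not depend on $k$, the law of $N'$ given $J'=j$ is the same as the law of $N$ given $J=j$. It is proportional to $a_k\binom kjv^k$. The ratio $\binom k{j+1}/\binom kj=(k-j)/(j+1)$ increases with $k$, so this law is stochastically increasing in $j$. Given $J'\le J$, we can therefore also arrange that $N'\le N$. This proves the claim.

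Now match the $J'$ active children of $T^a_s$ to surviving children of $T^a_t$. The types are correctly ordered, since by Proposition~\ref{prop:bush} and our hypothesis,
\[
F_{u,v}\preceq K_u\preceq T_s\preceq_hT_t .
\]
There remain $N'-J'$ inactive children of $T^a_s$, all of type $F_v$, and $N-J'\ge N'-J'$ unmatched children of $T^a_t$, of type $F_v$ or $T_t$. As $F_v\preceq K_v\preceq T_t$, we may complete the matching arbitrarily.
\end{proof}

\begin{thm}\label{thm:gw}
For any weights $w$ as in Section~\ref{sec:def} and any $t_c\le s<t$, we have $T_s\preceq T_t$. Moreover, $T^a_s\preceq T^a_t$ whenever $c(s)\ge c(t)$, and if $a_1>0$ then this condition is also necessary.
\end{thm}
\begin{proof}
Take $a=w$. By \eqref{eq:cy}, $c(s)=y(s)>y(t)=c(t)$. So Proposition~\ref{prop:step} and induction give $T_s\preceq_hT_t$ for every $h$, and compactness gives $T_s\preceq T_t$. For general $a$, apply Proposition~\ref{prop:step} and compactness once more.

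For necessity, note that the root of $T_t^a$ always has a child, and has exactly one with probability $a_1c(t)$. If $T^a_s\preceq T^a_t$, this is at most the corresponding probability $a_1c(s)$ for $T^a_s$.
\end{proof}

The weights $w_k=1/k!$ and $w_k=1$ give the Poisson and geometric families of \cite{LPS,BroGeom}. We now turn to the binomial family. Fix $d\ge2$, and let $\bT$ be either the rooted $d$-ary tree or the $(d+1)$-regular tree with a distinguished root. Bond percolation on $\bT$ has $p_c=1/d$. For $p>1/d$, the cluster of the root conditioned to be infinite is isomorphic in law to $T^a_t$, where
\[
t=\frac p{1-p},\qquad w_k=\binom dk,
\]
and $a_k$ equals $\binom dk$ or $\binom{d+1}k$ according to the choice of $\bT$.

Let $\Gamma$ be the compact group of automorphisms of $\bT$ that fix the root. Any rooted isomorphism between two subtrees containing the root extends, level by level, to an element of $\Gamma$. So the law of a $\Gamma$-invariant random subtree is determined by the law of its isomorphism type. The {\em incipient infinite cluster} is the $\Gamma$-invariant random subtree isomorphic in law to $T^a_{t_c}$.

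\begin{thm}\label{thm:perc}
For every $d\ge2$ and either choice of $\bT$, there is a process $(C_p,\,1/d\le p<1)$ of random subtrees of $\bT$ with the following properties.
\begin{enumerate}
\item For $p>1/d$, $C_p$ is distributed as the cluster of the root conditioned to be infinite, and $C_{1/d}$ is the incipient infinite cluster.
\item Almost surely, $C_p\subset C_{p'}$ whenever $p\le p'$.
\item Almost surely, for every $p$ and $h$ we have $C_{p'}^{\le h}=C_p^{\le h}$ for all $p'>p$ close enough to $p$. In particular, $C_p\to C_{1/d}$ almost surely as $p\downarrow1/d$.
\end{enumerate}
\end{thm}
\begin{proof}
We first check that $c$ is nonincreasing. For the $d$-ary tree this is \eqref{eq:cy}. For the regular tree we have $A(t)=(1+t)Z(t)=(t+t^2)/y(t)$, so
\[
c(t)=\frac{y(t)}{1+t+\tau(t)} .
\]
It thus suffices to show that $\tau'(t)\ge-1$ for $t>t_c$. Let $\ell(x)=-\log y(x)=d\log(1+x)-\log x$. Then $\ell'(\tau)\tau'=\ell'(t)>0$, and
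\[
\ell''(x)=\frac1{x^2}\Big(1-d\Big(\frac x{1+x}\Big)^2\Big).
\]
Both factors are decreasing in $x$, and both are positive at $x=\tau$, where $x/(1+x)\le1/d$. Hence $\ell''(\tau)>\ell''(t)$, and so
\[
\frac{\mathrm d}{\mathrm dt}\big(\ell'(\tau)^2-\ell'(t)^2\big)=2\ell'(t)\big(\ell''(\tau)-\ell''(t)\big)>0 .
\]
As $\ell'(\tau)^2-\ell'(t)^2$ vanishes at $t=t_c$, we get $|\ell'(\tau)|\ge\ell'(t)$. Therefore $|\tau'|\le1$.

Now fix $1/d\le p<p'<1$. By Theorem~\ref{thm:gw}, the two corresponding trees can be coupled so that the first embeds in the second. Embed the second in $\bT$, and apply an independent Haar-distributed element of $\Gamma$. This produces nested subtrees of $\bT$, each $\Gamma$-invariant with the correct isomorphism type in law, and hence each with the correct law.

Gluing these couplings handles any finite set of parameters. The space of subtrees of $\bT$ is compact, so a subsequential limit gives an increasing family $(C'_q)$ indexed by the rationals in $(1/d,1)$, with the correct marginals. Set $C_p=\bigcap_{q>p}C'_q$. Properties (2) and (3) hold because each ball of $\bT$ is finite. By \eqref{eq:pi} and the continuity of $\tau$, the law of $(T^a_t)^{\le h}$ is continuous in $t\ge t_c$, which gives (1).
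\end{proof}

On the $d$-ary tree, the cluster of the root conditioned to have $n$ vertices is uniform among the $n$-vertex subtrees containing the root, whatever the value of $p$. Luczak and Winkler \cite{LW} proved that these uniform subtrees can be realized as an increasing sequence $S_1\subset S_2\subset\cdots$. For $d=2$ this is the growth procedure used in \cite{AB}. Our process takes over exactly where theirs ends.

\begin{cor}
On the $d$-ary tree, $(S_n,n\ge1)$ and $(C_p,1/d\le p<1)$ can be coupled so that, almost surely, for all $p\le p'$,
\[
S_1\subset S_2\subset\cdots\subset\bigcup_{n}S_n=C_{1/d}\subset C_p\subset C_{p'} .
\]
\end{cor}
\begin{proof}
The tree $S_n$ is a critical $\mathrm{Bin}(d,1/d)$ Galton--Watson tree conditioned to have $n$ vertices. As $n\to\infty$, such trees converge locally in distribution to Kesten's tree \cite[Theorem 7.1]{JansonSurvey}. Each $S_n$ is $\Gamma$-invariant, so $\bigcup_nS_n$ is distributed as $C_{1/d}$. Sample $(S_n)$, and then sample $(C_p)$ from its conditional law given $C_{1/d}=\bigcup_nS_n$.
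\end{proof}

\section{\large {\bf Lattices}}\label{sec:lat}

Let $G$ be $\Z^d$, with $d\ge2$, or the hexagonal lattice, and fix an origin $o$. We regard the cluster $C$ of $o$ as a set of edges in bond percolation, and as a set of sites in site percolation. For $p>p_c$, write $\theta(p)=\bP_p\{|C|=\infty\}$, and let $C_p$ have the law of $C$ given $|C|=\infty$.

A {\em snake} of length $L$ is an initial segment $\gamma=(v_0,\ldots,v_L)$ of an infinite self-avoiding path starting from $v_0=o$. For site percolation we require the infinite path to be induced, meaning that non-consecutive sites are not adjacent. The {\em skin} $B(\gamma)$ consists of the edges incident to $\{v_0,\ldots,v_{L-1}\}$ that are not on $\gamma$. For site percolation, it consists of the sites adjacent to that set that are not on $\gamma$. A snake that lies alongside itself needs little skin, and this rules out a growth procedure.

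\begin{prop}\label{prop:snake}
Let $b>0$, and suppose there are snakes with $L\to\infty$ and $|B(\gamma)|\le(b+o(1))L$. If $p_c<p<p'\le1/(1+b)$, then there is no coupling in which $C_p\subset C_{p'}$.
\end{prop}
\begin{proof}
Fix a snake $\gamma$ and write $B=B(\gamma)$. If $C$ is infinite and disjoint from $B$, then it must follow $\gamma$ all the way to $v_L$, and every element of $B$ must be closed. Hence
\[
\bP_p\{C\cap B=\emptyset,\ |C|=\infty\}=p^L(1-p)^{|B|}\theta_\gamma(p).
\]
Here $\theta_\gamma(p)$ is the probability that $v_L$ lies in an infinite cluster of the graph $G_\gamma$ obtained by deleting $v_0,\ldots,v_{L-1}$ and $B$.

The function $\theta_\gamma$ is nondecreasing. It is also positive for $p>p_c$. Indeed, $G_\gamma$ has a unique infinite component, which contains $v_L$ because $\gamma$ extends to an infinite path. This component almost surely contains an infinite cluster, since only finitely much of $G$ was deleted, and Harris's inequality joins that cluster to $v_L$ with positive probability. Using $\theta(p')\le1$, we get
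\[
\frac{\bP\{C_{p'}\cap B=\emptyset\}}{\bP\{C_p\cap B=\emptyset\}}\ge\theta(p)\Big(\frac{p'}p\Big)^L\Big(\frac{1-p'}{1-p}\Big)^{|B|}.
\]
The function $x(1-x)^b$ is strictly increasing on $(0,1/(1+b)]$, so the right side tends to infinity along our sequence of snakes. A coupling with $C_p\subset C_{p'}$ would make the left side at most $1$.
\end{proof}

\begin{thm}\label{thm:lat}
There is no coupling in which $C_p\subset C_{p'}$ in any of the following cases.
\begin{enumerate}
\item Site percolation on $\Z^d$, with $d\ge3$ and $p_c<p<p'\le1/2$.
\item Bond percolation on $\Z^d$, with $p_c<p<p'\le1/d$.
\item Bond percolation on the hexagonal lattice, with $p_c<p<p'\le2/3$.
\end{enumerate}
\end{thm}

The range in (1) is nonempty for every $d\ge3$, since site percolation on $\Z^3$ has $p_c<1/2$ \cite{CR}. The range in (2) is nonempty for all large $d$, since $2dp_c\to1$ \cite{KestenHigh}. The range in (3) is nonempty because there $p_c=1-2\sin(\pi/18)<0.653$ \cite{Wierman}.

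\begin{proof}
We construct snakes for Proposition~\ref{prop:snake}, beginning with the easier cases.

(2) Take a Hamiltonian path of the box $\{0,\ldots,m-1\}^d$ that starts at the origin and ends at a corner. It has $L=m^d-1$ edges, and the box is incident to $dm^{d-1}(m+1)$ edges. So we may take $b=d-1$.

(3) Realize the lattice on $\Z^2$, with all horizontal edges, and with a vertical edge from $(x,y)$ to $(x,y+1)$ when $x+y$ is even. For $m$ even, start at $o=(1,0)$ and traverse the rows of $\{1,\ldots,m\}\times\{0,\ldots,m-1\}$ alternately rightwards and leftwards. All but $O(m)$ vertices of this path meet exactly one edge of the skin, and share it with another vertex of the path. So we may take $b=1/2$.

(1) Write sites as $(x,z)$, with {\em level} $x\in\Z$ and {\em position} $z\in\Z^{d-1}$; all distances are $\ell^1$ distances. Let $m$ be even, and let $E$ be the set of the $r=m^{d-1}/2$ points of $\{1,\ldots,m\}^{d-1}$ with even coordinate sum. Distinct points of $E$ are at distance at least $2$. So the segments $\{0,\ldots,M\}\times\{z\}$, for $z\in E$, are pairwise non-adjacent. We join them into one snake by adding a number of sites that does not depend on $M$.

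List the segments in any order. We will join consecutive ones alternately beyond their right ends and beyond their left ends. We describe the construction on the right; the left is symmetric.

Prolong the segments to the right, as {\em strands}, and first spread the strands apart. For each coordinate $i$ of the position in turn, and for $n=m,m-1,\ldots,1$ in turn, advance two levels, and there move every strand with $z_i=n$ sideways, in a straight line, to $z_i=10n$. This creates no adjacency between strands, for three reasons:
\begin{itemize}
\item strands moved together are at distance at least $2$ in the other coordinates;
\item strands not yet moved have $z_i\le n-1$, while the new sideways sites have $z_i\ge n+1$;
\item strands already moved have $z_i\ge10n+10$.
\end{itemize}
Each strand is a monotone lattice path, so it is induced. At the end, the strands occupy positions in $10E$.

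Now treat the pairs to be joined one at a time, advancing two levels for each. End the two strands at that level, and connect them within it by a shortest path among those that stay at distance at least $2$ from the other points of $10E$. Such a path exists because $d-1\ge2$, and it is induced because it is shortest.

The free end of the first segment is not prolonged, and after a translation it is the origin. The strand at the free end of the last segment is never ended. The result is an infinite induced path. Stop it just after it has passed the levels of all the connections. The resulting snake satisfies
\[
L=rM+O(1),\qquad |B(\gamma)|\le\big((m+2)^{d-1}-r\big)M+O(1),
\]
with constants depending only on $m$ and $d$. Letting $M\to\infty$ and then $m\to\infty$ shows that we may take $b=1$.
\end{proof}

\section{\large {\bf Questions and remarks}}\label{sec:conc}
\begin{enumerate}
\setcounter{enumi}{-1}
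\item The motivation in \cite{LPS} was to count spanning trees of the Erd\H{o}s--R\'enyi giant component. Lyons \cite{Lyons} proved that, among unimodular random rooted graphs, tree entropy respects stochastic domination. The conditioned cluster on a regular tree is unimodular, so Theorem~\ref{thm:perc} shows that its tree entropy is nondecreasing in $p$.

\item In Theorem~\ref{thm:gw}, tilting cannot be replaced by percolation on an arbitrary Galton--Watson tree. Conditioning on survival does not change the probability that the root has exactly one child. For percolation on the tree with offspring law $(\delta_1+\delta_3)/2$, this probability is $\frac p2(1+3(1-p)^2)$, which increases near $p=1$. It would be interesting to know for which offspring laws percolation does give an increasing family.

\item On the $d$-ary tree, every snake has $|B(\gamma)|=(d-1)L$. The threshold $1/(1+b)$ of Proposition~\ref{prop:snake} is then exactly $p_c=1/d$. So Theorem~\ref{thm:perc} holds with no room to spare.

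\item Bond percolation on $\Z^2$ is borderline in the same way: the snakes of Theorem~\ref{thm:lat}(2) give the threshold $1/2$, which equals $p_c$. I do not know whether $C_p$ is stochastically increasing there, nor for site percolation on $\Z^2$. Numerical estimates of $p_c$ indicate that the range in Theorem~\ref{thm:lat}(2) is nonempty for every $d\ge3$, but I know no proof of this for small $d$.

\item Snakes give no obstruction when $p$ is large. Is $C_p$ stochastically increasing on $\Z^d$ for $p$ close to $1$? If so, are the thresholds in Theorem~\ref{thm:lat} sharp?

\item The embeddings in Theorem~\ref{thm:gw} may insert new children anywhere among the old ones. For which weights can one require, as in \cite{Fleurat}, that new children are only ever added on the right?
\end{enumerate}

\end{document}
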